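\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bex}{\overline{\mathrm{ex}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Exact Rank Thresholds for Collections of $k$-Uniform Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $q\geq 3$ and $k\ge 1$, we show that the maximum number of weight-$k$ vectors in an $r$-dimensional code over $\F_q$ equals $\binom rk(q-1)^k$ if and only if $r\geq\lfloor qk/(q-1)\rfloor$. Briggs and Pegden had proved this formula for $r\geq 2^{O_q(k^2)}$, and asked for the true threshold. We also show that the threshold for vectors with $k$ zeros is exactly $qk$ once $k\geq Cq^6$, and we prove a version for lists of labels over arbitrary fields with threshold $2k-1$.
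\end{abstract}

\maketitle

\section{Introduction}

Many problems in extremal set theory remain meaningful when the size of the ground set is replaced by the dimension of a linear span. One of the most basic was raised for binary vectors by Ahlswede, Aydinian and Khachatrian \cite{AAK}, and studied over all finite fields by Briggs and Pegden \cite{BP}.

\begin{question}
How many distinct columns of weight $k$ (that is, with exactly $k$ nonzero entries) can a matrix of rank at most $r$ over $\F_q$ have?
\end{question}

Write $\ex_q(r,k)$ for the maximum, and call a matrix \emph{extremal} if it has rank at most $r$ and consists of this many distinct columns of weight $k$. The number of rows is unrestricted. Using only $r$ rows gives $\ex_q(r,k)\geq\binom rk(q-1)^k$. For $q\geq3$, Briggs and Pegden \cite[Theorem 1.2]{BP} proved that equality holds once $r\geq R_{k,q}$, with a stated bound of $R_{k,q}=2^{O_q(k^2)}$. They asked how small $R_{k,q}$ can be \cite[Question 5.1]{BP}. Our main result gives its exact value.

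\begin{theorem}\label{t.main}
Let $q\geq3$ and $k,r\geq1$. Then
\[
\ex_q(r,k)=\binom rk(q-1)^k\quad\text{if and only if}\quad r\geq\Big\lfloor\frac{qk}{q-1}\Big\rfloor .
\]
In this range every extremal matrix has exactly $r$ nonzero rows, unless $(q,k,r)$ is $(3,2,3)$, $(3,3,4)$ or $(4,2,2)$.
\end{theorem}

The necessity of this condition was noted, up to rounding, in \cite[Section 5]{BP}, so the main point is its sufficiency. The three exceptions are genuine: the hyperplane $x_1+\dots+x_j=0$ of $\F_q^{r+1}$, with $j=4,4,3$ respectively, also attains the bound.

Now let $\bex_q(r,k)$ be the corresponding maximum for columns with exactly $k$ \emph{zeros}. It was shown in \cite[Section 4]{BP} that $r$ rows are again optimal when $r\geq\max\{3q^2k,\,q^{1/2}k^{3/2}\}$. For each $q\geq 3$, we find the exact threshold for all but finitely many $k$.

\begin{theorem}\label{t.co}
There is an absolute constant $C$ such that, for $q\geq3$, $k\geq Cq^6$ and $r\geq1$,
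\[
\bex_q(r,k)=\binom rk(q-1)^{r-k}\quad\text{if and only if}\quad r\geq qk .
\]
In this range every extremal matrix has exactly $r$ rows.
\end{theorem}

Some lower bound on $k$ is needed, since the statement fails whenever $1\leq k<q$ (see Section \ref{s.conc}).

Our last result concerns an arbitrary field $\F$. Let $\bL=(L_1,\dots,L_s)$ be disjoint, finite, nonempty subsets of $\F\setminus\{0\}$, let $\bk=(k_1,\dots,k_s)$, and put $k=\sum k_i$. As in \cite{BP}, an \emph{$(\bL,\bk)$-vector} has $k_i$ entries in $L_i$ for each $i$, and no other nonzero entries. There are $P(\bk)\binom nk$ of them in $\F^n$, where
\[
P(\bk)=\frac{k!}{k_1!\cdots k_s!}\prod_i|L_i|^{k_i}.
\]
Let $\ex_{\F,\bL}(r,\bk)$ be the largest size of a set of $(\bL,\bk)$-vectors of rank at most $r$. Put $r^*=r+1$ if every $L_i$ is a singleton $\{\ell_i\}$ and $\sum k_i\ell_i=0$, and put $r^*=r$ otherwise.

\begin{theorem}\label{t.lists}
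Suppose that every $k_i\geq1$ and that $|\bigcup L_i|\geq2$. If $r^*\geq2k-1$, then
\[
\ex_{\F,\bL}(r,\bk)=P(\bk)\binom{r^*}k .
\]
If $r^*\geq2k$, then every extremal matrix has exactly $r^*$ nonzero rows.
\end{theorem}

This formula was obtained in \cite[Theorem 1.6]{BP} when $s=1$ or all lists are singletons, with a threshold exponential in $k^2$. For each $k\geq2$, the value $2k-1$ is the best possible threshold depending only on $k$ (see Section \ref{s.conc}).

We do not consider vectors with only one nonzero label, and in particular we do not consider $q=2$. That case was solved over the reals in \cite{AAK}. Over $\F_2$ it is the subject of a conjecture of Khachatrian and Kramer; see \cite{Kramer,BP}.

The proof of Theorem \ref{t.main} has two steps. Let $N=\lfloor qk/(q-1)\rfloor$. We first shorten an $N$-dimensional code until it fits inside $\F_q^N$. If this takes $t\ll N$ steps, the density of weight-$k$ vectors grows by a factor of at least about $\exp((q-1)t^2/2N)$. We then show that no subspace of codimension $t$ in $\F_q^N$ is that much denser than $\F_q^N$ itself.

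\section{Notation and Preliminary Bounds}

Throughout, $q\geq3$, and we write
\[
Q=q-1,\qquad\sigma=\frac{Q}{q^2}\leq\frac29,\qquad b(n,w)=\binom nwQ^wq^{-n}.
\]
The weight of $x$ is $|x|$. For an affine subspace $W$ of $\F_q^n$, let $\delta_w(W)$ be the proportion of its vectors that have weight $w$. Thus $\delta_w(\F_q^n)=b(n,w)$.

The \emph{length} of a linear subspace is the number of coordinates that do not vanish identically on it. An \emph{information set} is a set $I$ of coordinates such that the projection of the subspace to $\F_q^I$ is bijective. The complement of an information set of $W$ is an information set of $W^\perp$.

We begin with the averaging argument behind the Johnson bound (see \cite{MS}).

\begin{lemma}\label{l.short}
A linear subspace $V$ of length $n>k$ has a subspace $V'$, of codimension $1$ and length less than $n$, containing at least a fraction $(n-k)/n$ of its weight-$k$ vectors. In particular $\delta_k(V')\geq\frac{q(n-k)}n\,\delta_k(V)$.
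\end{lemma}

\begin{proof}
Each weight-$k$ vector vanishes in $n-k$ of the $n$ coordinates. Let $V'$ be the kernel of the coordinate in which the most of them vanish.
\end{proof}

\begin{corollary}\label{c.mono}
If $r>k\geq 1$ and $\ex_q(r-1,k)=\binom{r-1}kQ^k$, then $\ex_q(r,k)=\binom rkQ^k$, and every extremal matrix has exactly $r$ nonzero rows.
\end{corollary}

\begin{proof}
Consider a matrix of rank at most $r$ with $n$ nonzero rows. If $n\leq r$, it has at most $\binom nkQ^k$ distinct columns of weight $k$. If $n>r$, it has at most $\frac n{n-k}\binom{r-1}kQ^k<\binom rkQ^k$.
\end{proof}

For subspaces of small codimension we will use the MacWilliams identity \cite{MS}, in the following form. Fix $n$ and $w$, and put $h=qw-Qn$. Let $X$ be a uniformly random vector of weight $w$ in $\F_q^n$. Set $\xi_i=1$ if $X_i=0$ and $\xi_i=-1/Q$ otherwise, and define the normalized Krawtchouk numbers $\kappa_j=\E[\xi_1\cdots\xi_j]$, with $\kappa_0=1$. For a nontrivial additive character $\chi$ we have $\E\chi(y\cdot X)=\kappa_{|y|}$. Hence every linear $W\leq\F_q^n$ satisfies
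\begin{equation}\label{e.mw}
\delta_w(W)=b(n,w)\sum_{y\in W^\perp}\kappa_{|y|}.
\end{equation}
We always have $\sum\xi_i=-h/Q$ and $Q\xi_i^2=(Q-1)\xi_i+1$. Expanding $\E[\xi_1\cdots\xi_j\sum_i\xi_i]$ therefore gives
\begin{equation}\label{e.rec}
Q(n-j)\kappa_{j+1}=-\big((Q-1)j+h\big)\kappa_j-j\kappa_{j-1}\qquad(0\leq j<n).
\end{equation}

\begin{lemma}\label{l.kraw}
Suppose that $n\geq3$, $h\geq0$ and $h(h+Q-1)<Qn$. Then
\[
\kappa_1\leq0,\qquad\kappa_2<0,\qquad0<\kappa_3\leq\frac{2Q-2+3h}{Q^2(n-1)(n-2)}.
\]
For $2\leq j\leq n$, put $\eta_j=\big(\frac{j-1}{Q(n-1)}\big)^{j/2}$. Then $|\kappa_j|\leq2\eta_j$, and $|\kappa_j|\leq\eta_j$ if $h\leq Q-1$. Moreover, $\eta_i\leq\max\{\eta_j,Q^{-n/2}\}$ whenever $j\leq i\leq n$.
\end{lemma}

\begin{proof}
By \eqref{e.rec},
\[
\kappa_1=-\frac h{Qn},\qquad\kappa_2=-\frac{Qn-h(h+Q-1)}{Q^2n(n-1)},\qquad
\kappa_3=\frac{-(2Q-2+h)\kappa_2-2\kappa_1}{Q(n-2)},
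\]
which gives the first assertions.

Next we use an inequality that comes from the method of Gopalan and Yehudayoff \cite{GY}; see \cite[Section 2]{Tao}. The $\kappa_i$ are the elementary symmetric means of the fixed multiset $\{\xi_1,\dots,\xi_n\}$. Differentiating the polynomial with these roots $n-j$ times, we obtain $j$ real numbers with elementary symmetric means $\kappa_1,\dots,\kappa_j$. The AM--GM inequality for their squares gives
\[
|\kappa_j|^{2/j}\leq j\kappa_1^2-(j-1)\kappa_2=\frac{j-1}{Q(n-1)}+\left[\frac{jh^2}{Q^2n^2}-\frac{(j-1)h(h+Q-1)}{Q^2n(n-1)}\right].
\]
The bracket is nonpositive if $h\leq Q-1$. In general it is at most $h^2/(Qn)^2<1/(Q(n-1))$, and $(j/(j-1))^{j/2}\leq2$. Finally, $\log\eta_j$ is convex in $j\geq2$, and $\eta_n=Q^{-n/2}$.
\end{proof}

For larger codimension we need a different estimate. The Cauchy--Schwarz step in the next proof was used for MDS codes by Benhamouda, Degwekar, Ishai and Rabin \cite{BDIR}. To apply it to all codes we use Edmonds' covering theorem \cite{Edmonds}: a matroid is a union of two independent sets if $|S|\leq2\rk(S)$ for every set $S$ of elements.

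\begin{lemma}\label{l.fourier}
Let $\phi(x)=\sum_{y\in\F_q}\hat\phi(y)\chi(xy)$ have modulus $1$ on $\F_q$, and suppose $|\hat\phi(y)|\leq\mu\leq1$ for all $y$. Then every affine subspace $W\subseteq\F_q^n$ of dimension $d$ satisfies
\[
\Big|\E_{x\in W}\prod_{i=1}^n\phi(x_i)\Big|\leq\mu^{2d-n}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $W$ be a translate of the linear space $W_0$, and let $\rk(S)$ be the dimension of the projection of $W_0$ to the coordinates in $S$.

Suppose some $S$ has $|S|>2\rk(S)$, and condition on the coordinates in $S$. The other $n-|S|$ coordinates are then uniform on an affine space of dimension $d-\rk(S)$. Since $2(d-\rk(S))-(n-|S|)>2d-n$, we are done by induction.

Otherwise, two information sets of $W_0$ cover all the coordinates. Their complements $I,J$ are disjoint information sets of $W_0^\perp$, and $2d-n$ coordinates lie outside $I\cup J$. Expanding in characters, the quantity to be bounded is at most
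\[
\sum_{y\in W_0^\perp}\prod_{i}|\hat\phi(y_i)|\leq\mu^{2d-n}\Big(\sum_{y\in W_0^\perp}\prod_{i\in I}|\hat\phi(y_i)|^2\Big)^{1/2}\Big(\sum_{y\in W_0^\perp}\prod_{i\in J}|\hat\phi(y_i)|^2\Big)^{1/2}.
\]
Both sums on the right equal $1$, by Parseval's identity.
\end{proof}

\begin{corollary}\label{c.psi}
Define $\psi(x)=\max\{1,\;1+2\sigma x,\;2\pi(\sigma x-\frac34)\}$. If $W$ is an affine subspace of codimension $t$ in $\F_q^n$, then $\delta_w(W)\leq\psi(n-2t)^{-1/2}$ for every $w$.
\end{corollary}

\begin{proof}
We may assume $n-2t\geq1$. For $|\theta|\leq\pi$, let $\phi(0)=1$ and $\phi(x)=e^{i\theta}$ for $x\neq0$, and put $\tau=\sin^2(\theta/2)$. Then $|\hat\phi(0)|^2=1-4\sigma\tau$, and $|\hat\phi(y)|\leq2/q$ for $y\neq0$. So Lemma \ref{l.fourier} applies with $\mu(\theta)=\max\{e^{-2\sigma\tau},\frac23\}$, and Fourier inversion gives
\[
\delta_w(W)\leq\frac1{2\pi}\int_{-\pi}^\pi\mu(\theta)^{n-2t}\,d\theta .
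\]
We claim that
\[
\mu(\theta)\leq(1+2\sigma\tau)^{-1}\qquad\text{and}\qquad\mu(\theta)\leq(1+\theta^2/2)^{-\sigma}.
\]
The right sides are at least $9/13$ and $6^{-2/9}$, both of which exceed $2/3$. So it remains only to check that $2\tau=1-\cos\theta\geq\log(1+\theta^2/2)$. For $2.5\leq|\theta|\leq\pi$ this holds since $1-\cos\theta>1.8>\log6$. For $|\theta|\leq2.5$, put $y=\theta^2/2\leq25/8$, so that $1-\cos\theta\geq y-y^2/6$. The function $y-y^2/6-\log(1+y)$ vanishes at $0$, increases up to $y=2$, then decreases, and is still positive at $25/8$. This proves the claim.

Let $v=\sigma(n-2t)$. The first bound and Bernoulli's inequality give
\[
\delta_w(W)\leq\frac1{2\pi}\int_{-\pi}^\pi\frac{d\theta}{1+2v\tau}=\frac1{\sqrt{1+2v}}.
\]
For $v>3/4$, the second gives
\[
\delta_w(W)\leq\frac1{2\pi}\int_{-\infty}^\infty\Big(1+\frac{\theta^2}2\Big)^{-v}d\theta=\frac{\Gamma(v-\frac12)}{\sqrt{2\pi}\,\Gamma(v)}\leq\frac1{\sqrt{2\pi(v-\frac34)}}.
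\]
The last step is Watson's inequality \cite{Watson}. It holds because $(v-\frac34)\Gamma(v-\frac12)^2/\Gamma(v)^2$ increases when $v$ is replaced by $v+1$, and tends to $1$.
\end{proof}

We will compare this with the density of the whole space.

\begin{lemma}\label{l.stirling}
If $w\geq q/2$ and $N=\lfloor qw/Q\rfloor$, then $b(N,w)^{-2}\leq2\pi(w/q+1/5)$.
\end{lemma}

\begin{proof}
The function $x\mapsto b(x,w)$ is log-concave for real $x>w-1$, and it takes the same value at $x_0=qw/Q$ and at $x_0-1$. Hence $b(N,w)\geq b(x_0,w)$. Put $v=w/q$. Stirling's formula, $\Gamma(x+1)=\sqrt{2\pi x}\,(x/e)^xe^{\varepsilon}$ with $0<\varepsilon<1/(12x)$, gives $b(x_0,w)^{-2}\leq2\pi ve^{1/(6v)}$. For $v\geq\frac12$ we have $v(e^{1/(6v)}-1)\leq\frac12(e^{1/3}-1)<\frac15$.
\end{proof}

\section{Proofs for Weight $k$}

Fix $q\geq 3$ and $k\geq1$, and write $k=Qz+h$ with $0\leq h\leq Q-1$. Then
\[
N:=\Big\lfloor\frac{qk}Q\Big\rfloor=k+z=qz+h,\qquad h=qk-QN .
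\]
Put $b=b(N,k)$ and $\delta=\delta_k$. The factor gained by applying Lemma \ref{l.short} at each of the lengths $N+t,\dots,N+1$ is
\[
\Pi_t=\prod_{i=1}^t\frac{q(z+i)}{N+i}=\prod_{i=1}^t\Big(1+\frac{Qi-h}{N+i}\Big).
\]
Theorem \ref{t.main} will follow from a statement about subspaces of $\F_q^N$ alone.

\begin{theorem}\label{t.key}
Suppose $(q,k)\neq(3,3)$, and let $W\leq\F_q^N$ have codimension $t\geq1$. Then $\delta(W)\leq b\,\Pi_t$. Equality is possible only if $t=1$ and either $k=q-2$ or $(q,k)=(3,2)$.
\end{theorem}

\begin{proof}
Take the numbers $\kappa_j$ with $(n,w)=(N,k)$, and let $\kappa=\max_{j\geq1}\kappa_j$. By \eqref{e.mw},
\begin{equation}\label{e.small}
\delta(W)\leq b\big(1+(q^t-1)\kappa\big).
\end{equation}
Since $h\leq q-2$, we have $\Pi_t\geq\prod_{i=1}^t\frac{N+2+q(i-1)}{N+i}$. In particular,
\begin{equation}\label{e.pi}
\Pi_1\geq1+\frac1{N+1},\qquad\Pi_2\geq1+\frac{q+1}{N+1},\qquad\Pi_3\geq1+\frac{3q}{N+1}.
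\end{equation}
Also, writing $\gamma^3=(q+1)(2q-1)(3q-2)$, the H\"older and AM--GM inequalities give
\begin{equation}\label{e.pi4}
\Pi_4\geq\Big(1+\frac{q+1}{N+1}\Big)\Big(1+\frac{2q-1}{N+3}\Big)\Big(1+\frac{3q-2}{N+4}\Big)\geq\Big(1+\frac\gamma{N+8/3}\Big)^3.
\end{equation}
Call $k$ \emph{large} if $q\geq4$ and $z\geq2$ (so $N\geq8$), or if $q=3$ and $z\geq5$ (so $N\geq15$). We consider four cases.

\medskip\noindent\textbf{Case 1: $k$ is large and $t\leq3$.}
By \eqref{e.small} and \eqref{e.pi}, strict inequality follows once we show
\[
\kappa_j\leq\frac3{q^2(N+1)}\qquad\text{for all }j\geq1 .
\]
Lemma \ref{l.kraw} applies, so it is enough to prove this bound for $\kappa_3$, $\eta_4$ and $Q^{-N/2}$.

For $\kappa_3$, since $(N-1)(N-2)\geq(N+1)(N-4)$, we need $\frac{2q-4+3h}{N-4}\leq3Q^2/q^2$. If $q\geq4$, then $N\geq2q+h$, so the left side is at most $5/3<27/16$. If $q=3$, it is at most $5/11$.

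For $\eta_4$, we need $3(N+1)/(N-1)^2\leq Q^2/q^2$. The left side is at most $27/49<9/16$ if $q\geq4$, and at most $12/49<4/9$ if $q=3$.

Lastly, $Q^{N/2-2}\geq N+1$ whenever $k$ is large, and $q^2\leq3Q^2$.

\medskip\noindent\textbf{Case 2: $k$ is large and $t\geq4$.}
By Corollary \ref{c.psi}, it suffices to show that
\[
D_t:=b^2\,\Pi_t^2\,\psi(N-2t)>1 .
\]
We first check that $D_t\geq D_{t-1}$ for $t\geq5$. Put $x=N-2t+2$. If $x\leq0$, then $\psi(x)=\psi(x-2)=1$ and this is clear. If $x\geq1$, then
\[
\frac{\Pi_t}{\Pi_{t-1}}\geq1+\frac{2t-1}{x+3t-2}\geq1+\frac9{x+13}.
\]
For $1\leq x\leq6$ we have $\sigma x\leq4/3$, so $\psi(x)=1+2\sigma x$ and $\psi(x)/\psi(x-2)\leq1+4\sigma<(28/19)^2$. For $x\geq7$,
\[
\frac{\psi(x)}{\psi(x-2)}\leq1+\frac{4\pi\sigma}{1+2\sigma(x-2)}\leq1+\frac{2\pi}x\leq1+\frac{18}{x+13}.
\]
In both ranges $\psi(x)/\psi(x-2)\leq(\Pi_t/\Pi_{t-1})^2$, as required.

It remains to prove $D_4>1$. We use \eqref{e.pi4} and Lemma \ref{l.stirling}, noting that $k/q=\sigma(N+h/Q)$.

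Suppose $q\geq4$. Then $\sigma\leq3/16$. Also $\sigma\gamma>1.3$, as this holds at $q=4$ and $\sigma\gamma$ increases with $q$. Define $u\in(0,\frac12]$ by $1/u=\sigma(N-8)+2$. Both $\sigma(N+8/3)$ and $k/q+1/5$ are at most $1/u$, so
\[
D_4\geq\max\Big\{(1+1.3u)^6\Big(1-\frac{11u}4\Big),\ (1+1.3u)^6\,\frac{2-3u}{2\pi}\Big\}.
\]
Each of these two functions is log-concave where it is positive. The first equals $1$ at $u=0$ and exceeds $1.2$ at $u=0.3$. The second exceeds $1.2$ at both $u=0.3$ and $u=0.5$. Hence $D_4>1$.

Suppose $q=3$. Then $\sigma=2/9$ and $\gamma>5.19$. Put $u=1/(N+8/3)\leq3/53$. As $N\geq15$,
\[
D_4\geq(1+5.19u)^6\,\frac{N-11.375}{N+1.4}\geq(1+5.19u)^6(1-13.8u).
\]
The last function is log-concave on $[0,3/53]$, equals $1$ at $u=0$, and exceeds $1.02$ at $u=3/53$. Again $D_4>1$.

\medskip\noindent\textbf{Case 3: $z\leq1$.}
Here we claim that $\delta(W)\leq b\,(q/Q)^t$. If $z=0$, then $N=k$, and projecting to an information set shows that $W$ has at most $Q^{N-t}$ vectors with no zero entry. If $z=1$, the same argument applied to each $W\cap\{x_i=0\}$ gives at most $NQ^{N-t-1}$ vectors of weight $k$, provided that no coordinate vanishes on $W$. If one does, there are at most $Q^{N-t}\leq NQ^{N-t-1}$. This proves the claim.

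Now
\begin{equation}\label{e.prod}
\frac{\Pi_t}{(q/Q)^t}=\prod_{i=1}^t\frac{Q(z+i)}{N+i},
\end{equation}
and the factors increase strictly with $i$. If $z=0$, the first factor is at least $1$, with equality only for $k=q-2$. If $z=1$, then $N\leq2Q$. The first factor exceeds $1$ if $N\leq2Q-2$, and it equals $1$ if $(q,k)=(3,2)$.

As $(q,k)\neq(3,3)$, this leaves $z=1$, $q\geq4$ and $N\in\{2Q-1,2Q\}$. For $t\geq3$, the product \eqref{e.prod} is at least $\frac{24Q^3}{(2Q+1)(2Q+2)(2Q+3)}>1$. For $t\leq2$, the definition gives $\kappa_j=(-1/Q)^j(1-jq/N)$, and so
\[
\kappa=\kappa_3=\frac{3q-N}{NQ^3}\leq\frac{Q+4}{NQ^3}<\frac1{Q(N+1)} .
\]
Strict inequality now follows from \eqref{e.small} and \eqref{e.pi}.

\medskip\noindent\textbf{Case 4: $q=3$ and $4\leq k\leq9$.}
The table gives $\kappa$, computed from \eqref{e.rec}, together with $1/b$ rounded up and the first few $\Pi_t$ rounded down.
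\[
\begin{array}{c|c|c|c|l}
k&N&\kappa&1/b&\Pi_1,\ \Pi_2,\ \dots\\\hline
4&6&1/16&3.04&1.28,\ 1.92,\ 3.21\\
5&7&1/28&3.26&1.12,\ 1.50,\ 2.25,\ 3.68\\
6&9&1/64&3.67&1.20,\ 1.63,\ 2.45,\ 3.96\\
7&10&1/64&3.85&1.09,\ 1.36,\ 1.88,\ 2.83,\ 4.53\\
8&12&3/440&4.20&1.15,\ 1.48,\ 2.07,\ 3.11,\ 4.94\\
9&13&5/572&4.36&1.07,\ 1.28,\ 1.68,\ 2.38,\ 3.57,\ 5.64
\end{array}
\]
In each row the last $\Pi_t$ listed exceeds $1/b$, so $\delta(W)\leq1<b\,\Pi_t$ from that $t$ onwards. Each earlier $\Pi_t$ exceeds $1+(3^t-1)\kappa$, so \eqref{e.small} applies.
\end{proof}

We can now remove the restriction on the length.

\begin{proof}[Proof of Theorem \ref{t.main}]
For sufficiency and uniqueness, Corollary \ref{c.mono} reduces us to $r=N$. A matrix with $n\leq N$ nonzero rows has at most $\binom nkQ^k$ distinct columns of weight $k$. If there are $n>N$ nonzero rows, the columns lie in a subspace $V$ of dimension $N$ and length $n$. We must show $\delta(V)\leq b$, with strict inequality outside the three exceptions.

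First let $(q,k)\neq(3,3)$. Apply Lemma \ref{l.short} repeatedly until the length is at most $N$, say $t\geq1$ times. After deleting zero coordinates, we obtain a subspace $W\leq\F_q^N$ of codimension $t$. The lemma was applied at $t$ distinct lengths, all greater than $N$, and its factor increases strictly with the length. Therefore
\[
\Pi_t\,\delta(V)\leq\delta(W)\leq b\,\Pi_t
\]
by Theorem \ref{t.key}, and $\delta(V)\leq b$.

Suppose $\delta(V)=b$ and $(q,k)\neq(3,2)$. Then $t=1$, $N=k=Q-1$ and $n=k+1$, so $V=y^\perp$ for some $y\in\F_q^{k+1}$ with $|y|\geq2$. For each $i$, at most $Q^{k-1}$ weight-$k$ vectors of $V$ have their zero in position $i$. Equality requires that $y$ have exactly two nonzero entries outside position $i$. Indeed, with one there are no such vectors, and with three or more, some nonzero choice of $k-1$ free entries forces the remaining entry to vanish. The total is $Q^k=(k+1)Q^{k-1}$, so equality holds for every $i$. This forces $|y|=n=3$, that is, $(q,k)=(4,2)$.

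Now let $(q,k)=(3,3)$, so that $N=4$. For $(n,w)=(5,3)$, \eqref{e.rec} gives
\[
(\kappa_1,\dots,\kappa_5)=\big(\tfrac1{10},-\tfrac18,-\tfrac1{80},\tfrac1{10},-\tfrac18\big).
\]
By \eqref{e.mw}, subspaces of $\F_3^5$ of dimensions $3$ and $4$ have at most $16$ and $32$ vectors of weight $3$ respectively. By Lemma \ref{l.short}, a subspace of dimension $d$ and length at least $6$ has at most $2\,\ex_3(d-1,3)$. Starting from $\ex_3(2,3)\leq8$, we get $\ex_3(3,3)\leq16$, and then $\ex_3(4,3)\leq32=\binom432^3$.

Finally we show that the formula fails for $1\leq r<N$. This is trivial for $r<k$. By Corollary \ref{c.mono}, it remains to treat $r=N-1\geq k$. Then $N\geq q+h$, so Lemma \ref{l.kraw} applies to $(N,k)$ and gives $\kappa_3>0\geq\kappa_1$. By \eqref{e.mw}, the hyperplane $x_1+x_2+x_3=0$ of $\F_q^N$ has more vectors of weight $k$ than the hyperplane $x_1=0$, which has $\binom{N-1}kQ^k$.
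\end{proof}

We turn to lists. As in \cite{BP}, we first prove an affine statement. The new ingredient is a bound that holds in \emph{every} dimension, which supplies the base cases for the induction. For integers $a,k\geq0$, define
\[
\beta(a,k)=\begin{cases}\binom ak&a\geq2k,\\[2pt]2^{a-2k}\binom{2k}k&a\leq2k.\end{cases}
\]
The two expressions also agree at $a=2k-1$, and $\beta$ is nondecreasing in $a$. For $k\geq1$, the identities $\binom{2k}k=\frac{2(2k-1)}k\binom{2k-2}{k-1}$ and $(a-k)\binom ak=a\binom{a-1}k$ give
\begin{align}
\beta(a,k-1)&\leq\tfrac{2k}{2k-1}\,\beta(a,k),\label{e.b1}\\
\tfrac n{n-k}\,\beta(a-1,k)&\leq\beta(a,k)&&\text{if }1\leq a\leq n\text{ and }n\geq2k,\label{e.b2}\\
\tfrac nk\,\beta(a-1,k-1)&\leq\beta(a,k)&&\text{if }1\leq a\leq n\leq2k-1.\label{e.b3}
\end{align}

Fix $\bL$. We now allow some $k_i$ to vanish, and define a correction factor $c(\bk)$ as follows.
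\begin{itemize}
\item[(I)] Suppose some list is not a singleton. Call $\bk$ \emph{degenerate} if $k_i=0$ whenever $|L_i|\geq2$, and in that case put $c(\bk)=2k+1$.
\item[(II)] Suppose all lists are singletons. Here we consider only $\bk\neq\mathbf0$. Call $\bk$ \emph{degenerate} if just one $k_i$ is nonzero, and in that case put $c(\bk)=k$.
\end{itemize}
Put $c(\bk)=1$ for nondegenerate $\bk$. For a nonempty set $A$ of vectors, let $a(A)$ be the dimension of its affine span in setting (I), and one more than this in setting (II).

\begin{theorem}\label{t.affine}
If $A\subseteq\F^n$ is a nonempty set of $(\bL,\bk)$-vectors and $a(A)\leq a$, then $|A|\leq c(\bk)P(\bk)\beta(a,k)$.
\end{theorem}

\begin{proof}
We use induction on $n$, and may take $a=a(A)$. The statement is trivial for $k=0$ in setting (I). It also holds for $k=1$ in setting (II), since $A$ is then affinely independent. Exclude these cases. Writing $\be_i$ for the $i$th unit vector, we have
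\begin{equation}\label{e.P}
P(\bk)=\frac{k|L_i|}{k_i}P(\bk-\be_i)\qquad\text{if }k_i\geq1 .
\end{equation}

\noindent\textbf{Case 1: some coordinate is constant on $A$.}
Delete it. If its value is $0$, we are done by induction. If its value lies in $L_i$, then by induction, \eqref{e.b1} and \eqref{e.P}, it is enough that
\[
\frac{c(\bk)}{c(\bk-\be_i)}\geq\frac{2k_i}{(2k-1)|L_i|}.
\]
If neither $\bk$ nor $\bk-\be_i$ is degenerate, this holds because $|L_i|\geq2$ or $k_i\leq k-1$. If both are, the left side is $\frac{2k+1}{2k-1}$ or $\frac k{k-1}$, and the right side is at most $\frac{2k}{2k-1}$. The remaining possibility is that only $\bk-\be_i$ is degenerate, so that $k_i=1$. In setting (I) the left side is then $\frac1{2k-1}$ and $|L_i|\geq2$. In setting (II) it is $\frac1{k-1}>\frac2{2k-1}$.

\medskip
From now on no coordinate is constant, so fixing the value of a coordinate lowers $a(A)$. Also $a\leq n$; in setting (II) this is because the coordinate sum is constant on $A$.

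\medskip\noindent\textbf{Case 2: $n\geq2k$.}
Some coordinate vanishes on at least $\frac{n-k}n|A|$ vectors. Delete it from these vectors, and apply induction and \eqref{e.b2}.

\medskip\noindent\textbf{Case 3: $n\leq2k-1$.}
Choose $i$ with $k_i\geq1$ and $c(\bk-\be_i)\leq c(\bk)$. If $\bk$ is degenerate, any $i$ with $k_i\geq 1$ will do. Otherwise we can keep $\bk-\be_i$ nondegenerate, except when $k=1$ in (I) or $k=2$ in (II), and then $c(\bk-\be_i)=1$ anyway. Some coordinate takes a fixed value of $L_i$ on at least $\frac{k_i}{n|L_i|}|A|$ vectors. By induction, \eqref{e.P} and \eqref{e.b3},
\[
|A|\leq\frac{n|L_i|}{k_i}\,c(\bk)P(\bk-\be_i)\beta(a-1,k-1)\leq c(\bk)P(\bk)\beta(a,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lists}]
The $(\bL,\bk)$-vectors in $\F^{r^*}$ have rank at most $r$, which gives the lower bound.

Let $A$ be a nonempty set of $(\bL,\bk)$-vectors of rank at most $r$. Its affine span has dimension at most $r$, and at most $r-1$ if the coordinate sum is a nonzero constant on $A$. So $a(A)\leq r^*$ in every case. The hypotheses make $\bk$ nondegenerate, and Theorem \ref{t.affine} gives $|A|\leq P(\bk)\binom{r^*}k$ for $r^*\geq2k-1$.

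If $r^*\geq2k$ and there are $n>r^*$ nonzero rows, then as in Corollary \ref{c.mono} we have $|A|\leq\frac n{n-k}P(\bk)\binom{r^*-1}k<P(\bk)\binom{r^*}k$. Fewer than $r^*$ nonzero rows clearly cannot attain the bound.
\end{proof}

\section{Proofs for $k$ Zeros}

In this section $N=qk$, and $\bar\delta(W)$ is the proportion of vectors of $W$ that have exactly $k$ zeros. Put
\[
\bar b_n=b(n,n-k),\qquad g_i=\frac{\bar b_{N+i-1}}{\bar b_{N+i}}=\frac{q(N+i-k)}{Q(N+i)}=1+\frac i{Q(N+i)}.
\]
The $g_i$ increase strictly. They play the role of the factors of $\Pi_t$, but are much closer to $1$, so short codes will need separate treatment. All implied constants below are absolute.

\begin{proof}[Proof of Theorem \ref{t.co}]
We first show that the formula fails for $r<qk$, for any $k\geq1$. This is trivial if $r<k$. If $k\leq r\leq qk-2$, then, as observed in \cite{BP}, appending a zero to all vectors of $\F_q^r$ with $k-1$ zeros gives $\binom r{k-1}Q^{r-k+1}>\binom rkQ^{r-k}$ columns. If $r=qk-1$, apply Lemma \ref{l.kraw} with $(n,w)=(qk,Qk)$ and $h=0$. Since $\kappa_3>0$, the hyperplane $x_1+x_2+x_3=0$ of $\F_q^N$ has $\bar\delta>\bar b_N=\bar b_{N-1}$.

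Now let $r=N+d$ with $d\geq0$. Matrices with at most $r$ rows are dealt with by counting. So let $V\leq\F_q^n$ have dimension $r$, where $n=r+m$ and $m\geq1$. We must show that $\bar\delta(V)<\bar b_r$, and we may assume $\bar\delta(V)>0$. Put $h=n-N=d+m$.

\medskip\noindent\textbf{Case 1: $h\geq150q^2$.}
Call a coordinate of an affine subspace \emph{active} unless it is a nonzero constant. All $n$ coordinates of $V$ are active.

Suppose an affine subspace with $\bar\delta>0$ has $N+i$ active coordinates, where $i\geq1$. One of them vanishes on at most a fraction $k/(N+i)$ of the vectors with $k$ zeros, and so is not constant. Fix this coordinate to its most frequent nonzero value among those vectors. This lowers the dimension by $1$, lowers the number of active coordinates, and multiplies $\bar\delta$ by at least $g_i$.

Starting from $V$, repeat until at most $N$ coordinates are active. Deleting inactive coordinates, we obtain an affine subspace $W\subseteq\F_q^N$ of some codimension $t$, where $0\leq t\leq N$. We took $d+t$ steps, with distinct values of $i$, the first being $i=h$. Hence
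\[
\bar\delta(W)\geq g_1\cdots g_{d+t-1}\,g_h\,\bar\delta(V),\qquad\text{while}\qquad\bar b_N=g_1\cdots g_d\,\bar b_r .
\]
If $t=0$, then $\bar\delta(W)=\bar b_N$, and we are done because $g_h>g_d$. If $t\geq1$, it suffices to show that $\bar\delta(W)/\bar b_N<G$, where $G=g_1\cdots g_{t-1}g_h$. We have $\log g_i\geq i/(4q^2k)$ for $i\leq N$, and $150q^2\leq N$, so
\[
\log G\geq\frac{\binom t2+150q^2}{4q^2k}.
\]
If $t\leq N/4$, then Corollary \ref{c.psi} and Lemma \ref{l.stirling} (with $w=Qk$) give
\[
\log\frac{\bar\delta(W)}{\bar b_N}\leq\frac12\log\frac{\sigma N+1/5}{\sigma(N-2t)-3/4}\leq\frac{2+4t/q}k<\log G .
\]
Here we used $\sigma(N-2t)-\frac34\geq\frac k3-\frac34\geq\frac k4$ and $\binom t2+142q^2>16tq$. If $t>N/4$, then $\log G\geq k/256$, whereas $\bar\delta(W)/\bar b_N\leq1/\bar b_N=O(\sqrt k)$. This suffices when $C$ is large.

\medskip\noindent\textbf{Case 2: $h<150q^2$.}
Take the numbers $\kappa_j$ for length $n$ and weight $w=n-k$. Then $qw-Qn=h$, and Lemma \ref{l.kraw} applies when $C$ is large. It gives
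\begin{align*}
\kappa_i&\leq O\big(hq^{-3}k^{-2}\big)+2Q^{-n/2}&&\text{for all }i\geq1,\\
\kappa_i&\leq2\eta_j+2Q^{-n/2}&&\text{for all }i\geq j\geq4 .
\end{align*}
Fix an information set of $V^\perp$. Exactly $\binom mjQ^j$ vectors of $V^\perp$ have weight $j$ on this set, and each of them has total weight at least $j$. Also
\[
\binom mjQ^j\eta_j\leq\Big(\frac{3m}j\Big)^j\Big(\frac jk\Big)^{j/2}\leq\Big(\frac{3m}{\sqrt k}\Big)^j.
\]
Treating $j\leq3$ and $j\geq4$ separately, and using $m\leq h<150q^2$, we obtain
\[
\sum_{0\neq y\in V^\perp}\kappa_{|y|}\leq O\Big(\frac{m^3h}{k^2}\Big)+2\sum_{j\geq4}\Big(\frac{3m}{\sqrt k}\Big)^j+2q^mQ^{-n/2}=O\Big(\frac{m^3h}{k^2}\Big).
\]
By \eqref{e.mw}, $\bar\delta(V)/\bar b_n\leq1+O(m^3h/k^2)$. On the other hand,
\[
\frac{\bar b_r}{\bar b_n}=g_{d+1}\cdots g_h\geq1+\sum_{i=d+1}^h\frac i{2q^2k}\geq1+\frac{mh}{4q^2k}.
\]
Since $m^2q^2=O(q^6)$ and $k\geq Cq^6$, a large enough $C$ gives $\bar\delta(V)<\bar b_r$.
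\end{proof}

\section{Concluding Remarks and Open Questions}\label{s.conc}

The threshold in Theorem \ref{t.lists} cannot be lowered for any $k\geq2$. Work over $\F_4=\{0,1,\omega,\omega+1\}$. For even $k$, take the single list $\{\omega,\omega+1\}$. For odd $k$, take $\bL=(\{\omega,\omega+1\},\{1\})$ and $\bk=(k-1,1)$. Exactly half of the $(\bL,\bk)$-vectors in $\F_4^{2k-1}$ have coordinate sum $0$. These have rank at most $2k-2$, and $\frac12\binom{2k-1}k>\binom{2k-2}k$.

The same construction gives a negative answer to \cite[Question 5.2]{BP}, which proposes the bound $\binom rk2^r$, for large $r$, on columns over $\F_4$ with exactly $k$ entries in $\{0,1\}$. If $k\geq1$ and $r+1-k$ is even, then $\binom{r+1}k2^r$ such vectors in $\F_4^{r+1}$ have coordinate sum $0$.

We have not determined the threshold for $k$ zeros when $k<Cq^6$, and it is not always $qk$. To see this, take the direct sum of $\F_q^{r-2}$ with the $2$-dimensional simplex code of length $q+1$, whose nonzero vectors each have exactly one zero. This gives
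\[
\bex_q(r,k)\geq(q^2-1)\binom{r-2}{k-1}Q^{r-k-1}.
\]
At $r=qk$, the ratio of the right side to $\binom rkQ^{r-k}$ is $(q^2k-k)/(q^2k-q)$, which exceeds $1$ precisely when $k<q$. At $r=qk+1$ the ratio is at most $1$.

\begin{question}
For $q\geq3$, is the threshold for $\bex_q(r,k)=\binom rk(q-1)^{r-k}$ equal to $qk+1$ when $1\leq k<q$, and to $qk$ when $k\geq q$?
\end{question}

Finally, Theorem \ref{t.main} does not give the value of $\ex_q(r,k)$ below the threshold. The first case to consider is the following.

\begin{question}
Let $q\geq3$ be fixed, $k$ large, and $r=\lfloor qk/(q-1)\rfloor-1$. Is $\ex_q(r,k)$ attained by a hyperplane of $\F_q^{r+1}$?
\end{question}

\end{document}
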